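\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\izfr}{\ensuremath{\mathrm{IZF}_R}}
\newcommand{\izfc}{\ensuremath{\mathrm{IZF}_C}}
\newcommand{\nq}{{\sim}}
\newcommand{\nn}{{\sim}{\sim}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cat}{{}^\frown}

\title{IZF with Replacement and the Bourbaki--Witt Principle\\ Has the Strength of ZF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is not known whether \izfr, intuitionistic Zermelo--Fraenkel set theory with Replacement in place of Collection, is as strong as ZF. We show that it becomes equiconsistent with ZF once we add the sentence ``there is no set of all trichotomous ordinals''. With the Bourbaki--Witt fixed point principle, or with Zorn's lemma, it proves exactly the $\Pi^0_2$ theorems of ZF. The proofs use a Hartogs construction to remove Collection from the double negation translation. The extension by the Bourbaki--Witt principle has the disjunction and numerical existence properties and does not prove Collection. The strength of \izfr\ itself is left open.
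\end{abstract}

\section{Introduction}

Three theorems of classical set theory say that transfinite iteration can be carried far enough:
\begin{itemize}
\item Burali-Forti (BF): There is no set of all trichotomous ordinals.
\item Bourbaki--Witt (BW): Every progressive map on a chain-complete poset has a fixed point.
\item Zorn's Lemma (ZL): Every chain-complete poset has a maximal element.
\end{itemize}
Intuitionistically ZL implies BW and BW implies BF, and even BF fails in the effective topos \cite{bl}. Still, these are mild principles. BW holds in every sheaf topos \cite{bl}, and ZL does not imply excluded middle \cite{bell}.

What do they contribute to the strength of an intuitionistic set theory? For \izfc, the theory with Collection, the answer is nothing. Friedman showed that \izfc\ is already equiconsistent with ZF and has the same provably recursive functions \cite{f73,f78}. For \izfr, the theory with Replacement, no such result is known. \izfr\ is attractive because it has the set existence property \cite{myhill} and a normalizing proof calculus \cite{moc}, whereas \izfc\ lacks the set existence property \cite{fs}. But \izfr\ does not prove Collection \cite{fs,goodman}, which Friedman's translation uses. Moczyd\l owski \cite{moc} records the strength of \izfr\ as an open problem.

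We show that the weakest of the three principles is enough to reach ZF. The theory $\izfr+\mathrm{BF}$ proves the double negation translation of every theorem of ZF, so the two theories are equiconsistent (Corollary \ref{cons}). The theory $\izfr+\mathrm{BW}$ proves every $\Pi^0_2$ theorem of ZFC (Corollary \ref{pi2}). It is nevertheless constructive in the usual senses: it has the disjunction property (DP) and the numerical existence property (NEP). Moreover, it does not prove Collection.

Here is the difficulty. After translation, the premise of Replacement determines each value $y$ only up to an equivalence relation $\approx$. To apply Replacement we need a set which bounds $y$ and depends only on the $\approx$-class of $y$. The translated ranks below $y$ form a set $G(y)$, which the class determines up to a bijection. Hence the class determines \emph{exactly} the set of collapses of all well-founded trees on $G(y)$. It is not clear that any of these trees is tall enough, because the order on $G(y)$ is only known to admit induction for stable formulas. We use BF or BW to find a dense part of $G(y)$ on which full induction is available.

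This falls short of determining the strength of \izfr. It reduces that problem to a single sentence: \izfr\ is equiconsistent with ZF if and only if BF is consistent relative to \izfr.

Section \ref{izf} fixes the theory and the three principles. Section \ref{trans} defines the translation and Section \ref{ranks} develops its ranks. The translation of Replacement is proved in Section \ref{repl}, and the results on strength are drawn in Section \ref{app}. Section \ref{kripke} treats DP, NEP and Collection. Earlier work is discussed in Section \ref{others}.

\section{\izfr}\label{izf}

We use intuitionistic first-order logic with equality and the relation symbol $\in$. The axioms of \izfr\ are Extensionality, Pairing, Union, Infinity, Power Set and the following schemas, in which parameters are allowed:
\begin{itemize}
\item (SEP) $\exists b\,\forall x.\ x\in b\leftrightarrow x\in a\land\phi(x)$
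\item (REPL) $(\forall x\in a\,\exists! y.\ \phi(x,y))\to\exists b\,\forall x\in a\,\exists y\in b.\ \phi(x,y)$
\item (IND) $(\forall x.\ (\forall y\in x.\ \phi(y))\to\phi(x))\to\forall x.\ \phi(x)$
\end{itemize}
Collection is (REPL) with $\exists y$ in place of $\exists!y$. ZF is \izfr\ with excluded middle. The presentation with set terms in \cite{moc} is a definitional extension of ours.

Until the end of Section \ref{repl} we reason in \izfr. Transitive closures exist. Functions can be defined by recursion on $\in$ and on well-founded set relations. Replacement suffices for this, since the partial solutions to be joined together are unique.

\begin{lemma}\label{partial}
If for each $x\in a$ there is at most one $y$ with $\phi(x,y)$, then $\{y\mid\exists x\in a.\ \phi(x,y)\}$ is a set.
\end{lemma}
\begin{proof}
Apply (REPL) to $\{x\in a\mid\exists y.\ \phi(x,y)\}$ and then use (SEP).
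\end{proof}

\subsection{The three principles}

A subset $C$ of a poset is a \emph{chain} if $x\le y\lor y\le x$ for all $x,y\in C$. A poset is \emph{chain-complete} if every chain, inhabited or not, has a least upper bound. A map $f$ is \emph{progressive} if $x\le f(x)$ for all $x$. An element $m$ is \emph{maximal} if $m\le x$ implies $m=x$. A \emph{trichotomous ordinal} is a transitive set $\alpha$ of transitive sets such that $\beta\in\gamma\lor\beta=\gamma\lor\gamma\in\beta$ for all $\beta,\gamma\in\alpha$. With these definitions BF, BW and ZL are single sentences. The first two are theorems of ZF.

\begin{lemma}[see \cite{bl}]\label{impl}
ZL implies BW, and BW implies BF.
\end{lemma}
\begin{proof}
A maximal element is fixed by every progressive map. Suppose the trichotomous ordinals form a set, and order it by inclusion. The union of a chain of trichotomous ordinals is trichotomous, since any two of its elements lie in one member of the chain. So the poset is chain-complete. The map $\alpha\mapsto\alpha\cup\{\alpha\}$ on it is progressive and has no fixed point.
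\end{proof}

\subsection{Trees}

A \emph{tree on $X$} is a set $T$ of finite sequences from $X$ which contains the empty sequence $\langle\rangle$ and is closed under initial segments. The \emph{children} of $\sigma\in T$ are the members of $T$ of the form $\sigma\cat s$. A set $W\subseteq T$ is \emph{closed} if it contains every $\sigma\in T$ whose children all lie in $W$. The tree is \emph{well-founded} if $T$ is its only closed subset. By (SEP), a well-founded tree admits induction for all formulas.

\begin{definition}
For a well-founded tree $T$, define by recursion
\[
\val_T(\sigma)=\{\val_T(\tau)\mid\tau\text{ is a child of }\sigma\}.
\]
Let $H(X)=\{\val_T(\langle\rangle)\mid T\text{ is a well-founded tree on }X\}$.
\end{definition}

By Power Set and (REPL), $H(X)$ is a set. It plays the part of the Hartogs number of $X$.

\begin{lemma}\label{hartogs}
If $X$ injects into $Y$, then $H(X)\subseteq H(Y)$. If $X$ is transitive, then $X\in H(X)$.
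\end{lemma}
\begin{proof}
An injection carries each tree on $X$ to an isomorphic tree on $Y$, and isomorphisms preserve well-foundedness and values.

Let $X$ be transitive, and let $T$ consist of the sequences from $X$ in which each entry after the first is an element of the preceding one. By $\in$-induction on $s$, every $\sigma\in T$ ending in $s$ belongs to every closed set. So $T$ is well-founded. Another $\in$-induction gives $\val_T(\sigma)=s$ for such $\sigma$. Hence $\val_T(\langle\rangle)=X$.
\end{proof}

\section{The translation}\label{trans}

We use a form of Friedman's translation \cite{f73}, with falsity replaced by an existential statement as in \cite{f78}. Fix a \emph{decidable} set $r\subseteq\omega$, meaning that $\forall n\in\omega.\ n\in r\lor n\notin r$. Put
\[
q\ \equiv\ \exists n.\ n\in r,\qquad\qquad \nq\phi\ \equiv\ \phi\to q.
\]
All the definitions in Sections \ref{trans}--\ref{repl} have $r$ as a parameter. For $r=\emptyset$, the operation $\nq$ is ordinary negation.

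A formula $\phi$ is \emph{stable} if $\nn\phi\to\phi$. We use the following facts without comment:
\begin{itemize}
\item The formula $q$ and all formulas $\nq\phi$ are stable.
\item If $\phi,\psi$ are stable, so are $\phi\land\psi$, $\forall x.\ \phi$ and $\vartheta\to\phi$, for any $\vartheta$.
\item The formula $q$ implies every stable formula.
\item When proving a stable formula, a hypothesis $\nn\phi$ may be replaced by $\phi$.
\end{itemize}

\begin{definition}\label{rel}
The relations $\approx$ and $\preceq$ are defined by
\begin{align*}
x\approx y\ &\leftrightarrow\ (\forall u\in x\,\nn\exists v\in y.\ u\approx v)\land(\forall v\in y\,\nn\exists u\in x.\ u\approx v),\\
x\preceq y\ &\leftrightarrow\ \forall u\in x\,\nn\exists v\in y.\ u\preceq v.
\end{align*}
We write $x\eps y$ for $\nn\exists v\in y.\ x\approx v$, and $x\prec y$ for $\nn\exists v\in y.\ x\preceq v$. Finally, $x\asymp y$ means $x\preceq y\land y\preceq x$.
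\end{definition}

To justify the definition, note that each right-hand side is monotone in the relation being defined. So on any transitive set the equivalence has a least solution. By $\in$-induction on $x$, the solutions on two transitive sets agree on their common part. All five relations are stable.

\begin{lemma}\label{cong}
The relation $\approx$ is an equivalence relation, and $\eps$ respects it in both arguments. If $x\in y$, then $x\eps y$.
\end{lemma}
\begin{proof}
Reflexivity, symmetry and transitivity follow by $\in$-induction on the first argument. We show transitivity. Let $x\approx y\approx z$ and $u\in x$. Since $u\eps z$ is stable, we may take $v\in y$ with $u\approx v$ and then $w\in z$ with $v\approx w$. By the induction hypothesis $u\approx w$. The other conjunct is similar. The claims about $\eps$ follow from reflexivity, symmetry and transitivity.
\end{proof}

\begin{definition}
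For a formula $\phi$ not containing the variable $r$, the translation $\phi^r$ is given by
\[
(x\in y)^r\equiv x\eps y,\qquad (x=y)^r\equiv x\approx y,\qquad \bot^r\equiv q,
\]
\[
(\phi\lor\psi)^r\equiv\nn(\phi^r\lor\psi^r),\qquad(\exists x.\ \phi)^r\equiv\nn\exists x.\ \phi^r,
\]
and it commutes with $\land$, $\to$ and $\forall$.
\end{definition}

By induction on $\phi$ and Lemma \ref{cong}, $\phi^r$ is stable and respects $\approx$ in the free variables of $\phi$. So the translation validates double negation elimination and the equality axioms. As usual, it follows that if $\phi$ is classically derivable from $\Gamma$, then $\phi^r$ is derivable in \izfr\ from the translations of $\Gamma$.

\begin{lemma}\label{subset}
If $u\eps a$ for all $u\in x$, then $x\approx\{w\in a\mid w\eps x\}$.
\end{lemma}
\begin{proof}
Call the set on the right $x'$. Each $w\in x'$ satisfies $w\eps x$. Given $u\in x$, we may take $w\in a$ with $u\approx w$. Then $w\in x'$, so $u\eps x'$.
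\end{proof}

\begin{lemma}\label{zermelo}
The translation of every axiom other than (REPL) holds.
\end{lemma}
\begin{proof}
Given (SEP), it is enough in Pairing, Union and Power Set to find a set containing the required elements, and in Infinity to find an inductive set.
\begin{itemize}
\item Extensionality. If $x$ and $y$ have the same $\eps$-members, then $u\eps y$ for all $u\in x$ and $v\eps x$ for all $v\in y$. So $x\approx y$.
\item (SEP). Let $b=\{u\in a\mid\phi^r(u)\}$. Since $\phi^r$ is stable and respects $\approx$, we have $x\eps b\leftrightarrow x\eps a\land\phi^r(x)$.
\item Pairing. We have $x\eps\{x,y\}$ and $y\eps\{x,y\}$.
\item Union. Let $z\eps y\eps x$. We may take $y'\in x$ with $y\approx y'$, and then $z'\in y'$ with $z\approx z'$. So $z\eps\bigcup x$.
\item Power Set. If every $\eps$-member of $x$ is an $\eps$-member of $a$, then $x\eps P(a)$ by Lemma \ref{subset}.
\item Infinity. We have $z\eps\emptyset\to q$, and $z\eps n+1\leftrightarrow\nn(z\eps n\lor z\approx n)$ for $n\in\omega$. So in the sense of the translation, $\emptyset$ is empty, $n+1$ is the successor of $n$, and $\omega$ is inductive.
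\item (IND). If $\phi^r(u)$ holds for all $u\in x$, then $\phi^r(y)$ holds for all $y\eps x$. So the translated axiom follows from (IND) for $\phi^r$.\qedhere
\end{itemize}
\end{proof}

\section{Ranks}\label{ranks}

Read $x\preceq y$ as ``the translated rank of $x$ is at most that of $y$''. By definition, $x\preceq y$ holds iff $u\prec y$ for all $u\in x$.

\begin{lemma}\label{order}
\leavevmode
\begin{enumerate}
\item The relation $\preceq$ is reflexive and transitive, and $x\approx y$ implies $x\asymp y$.
\item If $x\in y$, then $x\prec y$. If $x'\preceq x\prec y\preceq y'$, then $x'\prec y'$. If $x\prec y$, then $x\preceq y$.
\item If $x\prec x$, then $q$.
\item If $\nq(y\prec x)$, then $x\preceq y$. Hence $\nn(x\prec y\lor x\asymp y\lor y\prec x)$.
\item Let $\phi$ be stable. If $(\forall y.\ y\prec x\to\phi(y))\to\phi(x)$ for all $x$, then $\phi(x)$ for all $x$.
\item If $a$ is transitive and $x\prec a$, then $\nn\exists u\in a.\ x\asymp u$.
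\end{enumerate}
\end{lemma}
\begin{proof}
\leavevmode
\begin{enumerate}
\item By $\in$-induction, as in Lemma \ref{cong}.
\item The first two claims follow from (1). The third is proved by $\in$-induction on $x$. We may take $v\in y$ with $x\preceq v$. If $u\in x$, then $u\prec v$, so $u\preceq v$ by the induction hypothesis. Thus $u\prec y$.
\item By $\in$-induction on $x$. We may take $v\in x$ with $x\preceq v$. Then $v\prec v$.
\item By $\in$-induction on $x$, for all $y$. Assume $\nq(y\prec x)$ and let $u\in x$. To show $u\prec y$, assume $\nq(u\prec y)$; we derive $q$. For each $v\in y$ we have $\nq(u\preceq v)$, so the induction hypothesis for $u$ gives $\nn(v\prec u)$, and hence $v\prec u$. Thus $y\preceq u$. So $y\prec x$, and $q$ follows. For the second claim, $\nq(x\prec y)$ and $\nq(y\prec x)$ together give $x\asymp y$.
\item We prove $\forall x.\ x\preceq a\to\phi(x)$ by $\in$-induction on $a$. Let $y\prec x\preceq a$. We may take $v\in a$ with $y\preceq v$, so $\phi(y)$. Therefore $\phi(x)$.
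\item We may take $v\in a$ with $x\preceq v$, and we argue by $\in$-induction on $v$, using the three cases in (4). If $x\asymp v$, we are done. If $v\prec x$, then $v\prec v$ and $q$ holds. If $x\prec v$, we may take $v'\in v$ with $x\preceq v'$. As $v'\in a$, the induction hypothesis applies.\qedhere
\end{enumerate}
\end{proof}

Define $V(y)=\bigcup_{v\in y}P(V(v))$ by $\in$-recursion.

\begin{lemma}\label{hier}
If $x\preceq y$, then there is $w\subseteq V(y)$ with $x\approx w$. If $x\prec y$, then $x\eps V(y)$.
\end{lemma}
\begin{proof}
We prove both claims by $\in$-induction on $y$. If $x\prec y$, we may take $v\in y$ with $x\preceq v$. By the induction hypothesis $x\approx w$ for some $w\subseteq V(v)$, and $w\in V(y)$. This gives the second claim. The first follows from it by Lemma \ref{subset}.
\end{proof}

\begin{definition}
For $z\preceq x$, let $[z]_x=\{w\in P(V(x))\mid w\asymp z\}$. Put
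\[
G(x)=\{[z]_x\mid z\preceq x\},\qquad\qquad B(x)=H(G(x)).
\]
\end{definition}

By (SEP), $G(x)$ is a subset of $P(P(V(x)))$. By Lemma \ref{hier}, each $[z]_x$ is inhabited. So $[z]_x=[z']_x$ iff $z\asymp z'$.

The next lemma turns an equivalence into an actual equality.

\begin{lemma}\label{inv}
If $x\asymp y$, then $B(x)=B(y)$.
\end{lemma}
\begin{proof}
If $x\preceq y$, then $[z]_x\mapsto[z]_y$ is a well-defined injection of $G(x)$ into $G(y)$. By Lemma \ref{hartogs}, $B(x)\subseteq B(y)$. The other inclusion is symmetric.
\end{proof}

\section{Replacement}\label{repl}

\begin{lemma}\label{crit}
If $x\prec B(x)$ for all $x$, then the translation of every theorem of ZF holds.
\end{lemma}
\begin{proof}
By Lemma \ref{zermelo}, only (REPL) remains. Assume the translation of $\forall u\in a\,\exists!y.\ \phi(u,y)$. If $u\in a$, $\phi^r(u,y)$ and $\phi^r(u,y')$, then $y\approx y'$. So $B(y)=B(y')$ by Lemma \ref{inv}. By Lemma \ref{partial},
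\[
D=\{d\mid\exists u\in a\,\exists y.\ \phi^r(u,y)\land d=B(y)\}
\]
is a set. It suffices to show that $u\eps a$ and $\phi^r(u,y)$ imply $y\eps V(D)$. The conclusion is stable and $\phi^r$ respects $\approx$, so we may assume $u\in a$. Then $y\preceq B(y)\in D$, so $y\prec D$. Lemma \ref{hier} gives $y\eps V(D)$.
\end{proof}

It remains to prove $x\prec B(x)$. For the rest of the section fix $x$, and write $G$ for $G(x)$ and $[z]$ for $[z]_x$.

\subsection{From Burali-Forti}

\begin{theorem}\label{bf}
$\izfr+\mathrm{BF}$ proves $\phi^\emptyset$ for every theorem $\phi$ of ZF.
\end{theorem}
\begin{proof}
Take $r=\emptyset$, so that $\nq$ is negation. Since $x\prec B(x)$ is stable, we assume its negation and derive a contradiction.

Let $\alpha$ be a trichotomous ordinal and let $\alpha'=\{\beta\in\alpha\mid\beta\preceq x\}$. By Lemma \ref{order}(1,2), $\alpha'$ is transitive. If $\beta,\gamma\in\alpha'$ and $\beta\asymp\gamma$, then Lemma \ref{order}(2,3) excludes both $\beta\in\gamma$ and $\gamma\in\beta$, so $\beta=\gamma$. Thus $\beta\mapsto[\beta]$ injects $\alpha'$ into $G$. By Lemma \ref{hartogs}, $\alpha'\in B(x)$.

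Suppose $x\prec\alpha$. By Lemma \ref{order}(6), we may take $\beta\in\alpha$ with $x\asymp\beta$. Then $\beta\in\alpha'$, so $x\preceq\alpha'\in B(x)$, contrary to our assumption. Hence $\lnot(x\prec\alpha)$, and Lemma \ref{order}(4) gives $\alpha\preceq x$. Therefore $\alpha=\alpha'\in B(x)$.

So $B(x)$ contains every trichotomous ordinal. By (SEP), this contradicts BF.
\end{proof}

\subsection{From Bourbaki--Witt}

For an arbitrary decidable $r$, the map $\beta\mapsto[\beta]$ need not be injective, since $G$ is a singleton when $q$ holds. We therefore build a tree inside $G$.

Put $[z]<[z']$ iff $z\prec z'$. By Lemma \ref{order}, this is a well-defined, stable and transitive relation on $G$. It admits induction for stable formulas, and for $s,t\in G$ we have
\[
s<s\to q,\qquad\qquad\nn(s<t\lor s=t\lor t<s).
\]
Call $X\subseteq G$ \emph{dense} if $\nn(s\in X)$ for all $s\in G$. For a formula $\delta(n)$, let $T(X,\delta)$ be the tree of all sequences $\langle s_0,\dots,s_{n-1}\rangle$ from $X$ such that $s_0>\dots>s_{n-1}$ and $\delta(k)$ holds for all $k<n$.

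\begin{lemma}\label{tall}
Suppose $X$ is dense, $\nn\delta(n)$ holds for all $n\in\omega$, and $T=T(X,\delta)$ is well-founded. Then $x\prec B(x)$.
\end{lemma}
\begin{proof}
We prove the following by induction on $\sigma\in T$: if $z\preceq x$, and $[u]<s$ for all $u\in z$ and all entries $s$ of $\sigma$, then $z\preceq\val_T(\sigma)$.

Let $u\in z$ and let $n$ be the length of $\sigma$. The goal $u\prec\val_T(\sigma)$ is stable, so we may assume $[u]\in X$ and $\delta(n)$. Then $\tau=\sigma\cat[u]$ is a child of $\sigma$. For $u'\in u$ we have $[u']<[u]$, so the induction hypothesis applies to $\tau$ and $u$. Thus $u\preceq\val_T(\tau)\in\val_T(\sigma)$, as required.

For $\sigma=\langle\rangle$ and $z=x$ we get $x\preceq\val_T(\langle\rangle)\in B(x)$.
\end{proof}

\begin{definition}
Let $X,S\subseteq G$. We say that $S$ is \emph{$X$-inductive} if $q\to X\subseteq S$, and $S$ contains every $t\in X$ such that $\{s\in X\mid s<t\}\subseteq S$. We say that $X$ is \emph{admissible} if:
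\begin{itemize}
\item[(A1)] $q\to X=G$.
\item[(A2)] If $t\in X$, $s\in G$ and $s<t$, then $\nn(s\in X)$.
\item[(A3)] Every $X$-inductive set includes $X$.
\end{itemize}
Let $\mathcal A$ be the set of admissible sets. For $X,Y\subseteq G$, put $X\sqsubseteq Y$ if $X\subseteq Y$ and
\[
\forall t\in X\,\forall s\in Y.\ s<t\to s\in X.
\]
\end{definition}

The relation $\sqsubseteq$ is a partial order. If $X\sqsubseteq Y$, then an element of $X$ has the same predecessors in $X$ as in $Y$. So every $Y$-inductive set is $X$-inductive.

\begin{lemma}\label{cc}
The poset $(\mathcal A,\sqsubseteq)$ is chain-complete.
\end{lemma}
\begin{proof}
Given a chain $C$, let $U=\{s\in G\mid q\lor\exists X\in C.\ s\in X\}$.

We first show $X\sqsubseteq U$ for $X\in C$. Let $t\in X$, $s\in U$ and $s<t$. If $q$ holds, then $s\in X$ by (A1). If $s\in Y\in C$, then $Y\sqsubseteq X$ or $X\sqsubseteq Y$, and in both cases $s\in X$.

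Next, $U$ is admissible. (A1) is clear. For (A2), let $t\in U$ and $s<t$. Either $q$ holds, or $t$ lies in a member of $C$, and in both cases $\nn(s\in U)$. For (A3), a $U$-inductive set $S$ is $X$-inductive for each $X\in C$, so it includes each $X\in C$. Since also $q\to U\subseteq S$, we get $U\subseteq S$.

Finally, let $Y\in\mathcal A$ be an upper bound of $C$. Then $U\subseteq Y$, using (A1) for $Y$. Let $t\in U$, $s\in Y$ and $s<t$. If $q$ holds, then $s\in U$. If $t\in X\in C$, then $X\sqsubseteq Y$ gives $s\in X\subseteq U$. So $U\sqsubseteq Y$.
\end{proof}

For $X\in\mathcal A$, let
\[
N(X)=\{t\in G\mid\forall s\in G.\ s<t\leftrightarrow\nn(s\in X)\}.
\]
Informally, $N(X)$ consists of the first rank beyond $X$, if $G$ has one. Taking $s=t$ in the definition, we see that
\begin{equation}\label{next}
t\in N(X)\land\nn(t\in X)\ \to\ q.
\end{equation}

\begin{lemma}\label{step}
The map $f(X)=X\cup N(X)$ is a progressive map on $\mathcal A$.
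\end{lemma}
\begin{proof}
Let $t\in f(X)$, $s\in G$ and $s<t$. By (A2) or by the definition of $N(X)$, we have $\nn(s\in X)$. This gives (A2) for $f(X)$. If moreover $s\in N(X)$, then $q$ holds by (\ref{next}), so $s\in X$ by (A1). Hence
\begin{equation}\label{pred}
\forall s,t\in f(X).\ s<t\to s\in X.
\end{equation}
In particular $X\sqsubseteq f(X)$. (A1) is inherited from $X$. For (A3), let $S$ be $f(X)$-inductive. Then $S$ is $X$-inductive, so $X\subseteq S$. By (\ref{pred}), $S$ contains all predecessors in $f(X)$ of any $t\in f(X)$. So $f(X)\subseteq S$.
\end{proof}

\begin{lemma}\label{dense}
If $X\in\mathcal A$ and $f(X)=X$, then $X$ is dense.
\end{lemma}
\begin{proof}
We prove $\nn(t\in X)$ by induction on $<$. Assume $\nn(s\in X)$ for all $s<t$, and assume $\nq(t\in X)$. We must derive $q$. Since $N(X)\subseteq X$, it suffices to show $t\in N(X)$.

One direction of the required equivalence is the induction hypothesis. For the other, let $\nn(s\in X)$. The goal $s<t$ is stable, so we may assume $s\in X$ and $s<t\lor s=t\lor t<s$. In the second case $t\in X$, and in the third $\nn(t\in X)$ by (A2). Both give $q$, and so $s<t$.
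\end{proof}

Condition (A3) provides induction only for properties that follow from $q$. We obtain a well-founded tree by cutting off all branches as soon as an element of $r$ is found.

\begin{lemma}\label{wf}
If $X\in\mathcal A$ and $\delta(n)$ is $n\notin r$, then $T=T(X,\delta)$ is well-founded.
\end{lemma}
\begin{proof}
Let $W\subseteq T$ be closed. Let $S$ be the set of those $t\in G$ such that every $\sigma\in T$ ending in $t$ lies in $W$. We show that $S$ is $X$-inductive.

Suppose $q$ holds, say $k\in r$. Then every member of $T$ has length at most $k$. By downward induction on length, $W=T$, so $X\subseteq S$.

Suppose $t\in X$ and $\{s\in X\mid s<t\}\subseteq S$. If $\sigma\in T$ ends in $t$, then each of its children ends in such an $s$ and so lies in $W$. Hence $\sigma\in W$. Thus $t\in S$.

By (A3), $X\subseteq S$. So $W$ contains all nonempty members of $T$, and being closed it contains $\langle\rangle$.
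\end{proof}

\begin{theorem}\label{bw}
For every theorem $\phi$ of ZF, $\izfr+\mathrm{BW}$ proves that $\phi^r$ holds for all decidable $r\subseteq\omega$.
\end{theorem}
\begin{proof}
By Lemmas \ref{cc} and \ref{step}, BW gives a fixed point $X$ of $f$. It is dense by Lemma \ref{dense}. Since $r$ is decidable and $n\in r$ implies $q$, we have $\nn(n\notin r)$ for all $n\in\omega$. Lemmas \ref{wf} and \ref{tall} give $x\prec B(x)$. As $x$ was arbitrary, Lemma \ref{crit} applies.
\end{proof}

\subsection{From countably many truth values}

The same method works under a hypothesis which mentions neither ordinals nor fixed points. Let SC state that there is a function from a subset of $\omega$ onto $P(\{\emptyset\})$. This too is a theorem of ZF.

\begin{theorem}\label{sc}
$\izfr+\mathrm{SC}$ proves $\phi^\emptyset$ for every theorem $\phi$ of ZF.
\end{theorem}
\begin{proof}
Take $r=\emptyset$, let $e$ be such a function, and put
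\[
\delta(n)\ \equiv\ \forall p.\ \langle n,p\rangle\in e\land\lnot\lnot(\emptyset\in p)\to\emptyset\in p.
\]
Since $e$ is single-valued, $\delta(n)$ follows from $\exists p.\ \langle n,p\rangle\in e\land\emptyset\in p$. It also follows from the negation of this formula. So $\lnot\lnot\delta(n)$. Moreover, whenever $\lnot\lnot\psi$ holds, there is $k$ with $\delta(k)\to\psi$: take $k$ with $e(k)=\{u\in\{\emptyset\}\mid\psi\}$.

By Lemmas \ref{tall} and \ref{crit}, it suffices to show that $T=T(G,\delta)$ is well-founded. Let $W\subseteq T$ be closed. We show by $\in$-induction on $y$ that $W$ contains every $\sigma\in T$ ending in some $[z]$ with $z\preceq y$.

Let $\tau=\sigma\cat[u]$ be a child of such a $\sigma$. Then $u\prec y$, so there is $k$ with $\delta(k)\to\exists v\in y.\ u\preceq v$. Let $\tau'\in T$ extend or equal $\tau$ and have length greater than $k$. Then $\delta(k)$ holds, so $\tau'$ ends in some $[u']$ with $u'\preceq u\preceq v\in y$. By the induction hypothesis $\tau'\in W$. Downward induction on length gives $\tau\in W$. So $\sigma\in W$.

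Taking $y=x$, we see that $W$ contains all nonempty members of $T$. Hence $W=T$.
\end{proof}

\section{Applications}\label{app}

\begin{corollary}[Consistency strength]\label{cons}
The extension of \izfr\ by any one of BF, BW, ZL and SC is equiconsistent with ZF.
\end{corollary}
\begin{proof}
The formula $\bot^\emptyset$ is equivalent to $\bot$. So by Theorems \ref{bf} and \ref{sc} and Lemma \ref{impl}, a contradiction in ZF gives a contradiction in each extension. Conversely, each extension is a subtheory of ZFC, which is equiconsistent with ZF.
\end{proof}

In particular, ZF is inconsistent if and only if \izfr\ refutes BF.

For the result on $\Pi^0_2$ sentences we need to know that the translation leaves arithmetic alone. Let $\mathrm{Nat}(y)$ say that $y$ belongs to every inductive set. For a primitive recursive function $F$, let $\Gamma_F(\vec x,y)$ be the usual definition of its graph.

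\begin{lemma}\label{arith}
$\izfr+\mathrm{BW}$ proves the following for all decidable $r\subseteq\omega$.
\begin{enumerate}
\item If $n\in\omega$, then $\mathrm{Nat}^r(n)$. If $\mathrm{Nat}^r(y)$, then $y\eps\omega$.
\item If $\vec m\in\omega$ and $k=F(\vec m)$, then $\Gamma_F^r(\vec m,k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem \ref{bw}, we may use the translations of all theorems of ZF. We saw in Lemma \ref{zermelo} that, in the sense of the translation, $\emptyset$ is empty, $n+1$ is the successor of $n$, and $\omega$ is inductive. This gives (1), the first half by induction on $n$.

For (2) we use induction, in the metatheory, on the definition of $F$. ZF proves the defining equations of $F$ in the form of implications between graphs. For example, if $F(n+1)=E(n,F(n))$, it proves
\[
\Gamma_F(n,k)\land\Gamma_E(n,k,l)\land\text{``$n'$ is the successor of $n$''}\ \to\ \Gamma_F(n',l).
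\]
The translation of such an implication is the same implication between the translated formulas. The claim follows at once for initial functions and composition, and by induction on $n\in\omega$ for primitive recursion.
\end{proof}

\begin{corollary}[Conservativity]\label{pi2}
The theories $\izfr+\mathrm{BW}$, $\izfr+\mathrm{ZL}$, ZF and ZFC prove the same $\Pi^0_2$ sentences. In particular, they have the same provably recursive functions.
\end{corollary}
\begin{proof}
All four theories lie between $\izfr+\mathrm{BW}$ and ZFC. By G\"odel's construction of $L$, ZFC and ZF have the same arithmetical theorems. So suppose ZF proves $\forall m\,\exists n.\ F(m,n)=0$, with $F$ primitive recursive.

We reason in $\izfr+\mathrm{BW}$. Fix $m\in\omega$ and let $r=\{n\in\omega\mid F(m,n)=0\}$. This set is decidable, and our goal is $q$. By Theorem \ref{bw} and Lemma \ref{arith}(1),
\[
\nn\exists y.\ \mathrm{Nat}^r(y)\land\Gamma_F^r(m,y,\emptyset).
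\]
Since $q$ is stable, we may take such a $y$, and by Lemma \ref{arith}(1) we may take $n\in\omega$ with $y\approx n$. Then $\Gamma_F^r(m,n,\emptyset)$. Let $k=F(m,n)$. Lemma \ref{arith}(2) gives $\Gamma_F^r(m,n,k)$. As ZF proves that $\Gamma_F$ is single-valued, $k\approx\emptyset$.

If $k=0$, then $n\in r$. Otherwise $\emptyset\in k$, so $\emptyset\eps\emptyset$. In both cases $q$ holds.
\end{proof}

\section{Kripke models}\label{kripke}

We now show that $\izfr+\mathrm{BW}$ has DP and NEP, and that it does not obtain its strength by proving Collection. Since BW fails in realizability toposes \cite{bl}, we use Kripke models. For convenience, the metatheory in this section is ZFC with an inaccessible cardinal $\kappa$. Our Kripke models have transition maps between their domains and interpret equality as identity.

Let $(M_i)_{i\in I}$ be a nonempty countable family of rooted Kripke models of $\izfr+\mathrm{BW}$ with countable domains. Let $M$ be the product of the domains at their roots. For $\vec m\in M$, write $M\Vdash\phi(\vec m)$ if each $M_i$ forces $\phi(\vec m(i))$ at its root.

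We put a new root $0$ below all the $M_i$. Its domain $D$ is the least set containing every pair $a=(a^+,a^-)$ such that
\[
a^-\in M,\qquad a^+\subseteq D,\qquad |a^+|<\kappa,\qquad M\Vdash b^-\in a^-\text{ for all }b\in a^+.
\]
The transition to $M_i$ is $a\mapsto a^-(i)$, and $0\Vdash b\in a$ iff $b\in a^+$.

\begin{lemma}\label{glue}
The resulting Kripke model satisfies $\izfr+\mathrm{BW}$.
\end{lemma}
\begin{proof}
The axioms hold at the old nodes, so we only check their instances at $0$.
\begin{itemize}
\item Extensionality. If $0$ forces that $a$ and $b$ have the same elements, then $a^+=b^+$, and $a^-=b^-$ by Extensionality in the $M_i$.

\item Pairing, Union, Power Set, (SEP), (REPL). Each asks for a set $\{z\mid\psi(z,\vec a)\}$. The axiom in the $M_i$ gives $m\in M$ with $M\Vdash m=\{z\mid\psi(z,\vec a^-)\}$. Let $E=\{c\in D\mid 0\Vdash\psi(c,\vec a)\}$. If $|E|<\kappa$, then $(E,m)\in D$ is as required. The bound is clear for Pairing, Union and (SEP). For the power set of $a$, each $c\in E$ is determined by $c^+\subseteq a^+$ and $c^-\in M$. For (REPL) on $a$, the premise gives a map from $a^+$ onto $E$.

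\item Infinity. The previous case gives a numeral $\bar n\in D$ for each $n$. If $M\Vdash m=\omega$, then $(\{\bar n\mid n\in\omega\},m)$ is forced to be the least inductive set.

\item (IND). If $0$ forces the premise, then the conclusion holds at the old nodes. It follows at $0$ by induction on the generation of $D$.

\item BW. Let $0$ force that $f$ is a progressive map on a chain-complete poset $P$. By BW in the $M_i$, choose $m\in M$ which is forced to be a fixed point of $f^-$. Let $Q=\{a\in P^+\mid a^-=m\}$, partially ordered by $0\Vdash a\le b$. Since $m$ is fixed, $f$ induces a progressive map on $Q$.

We claim that $Q$ is chain-complete. Given a chain $C\subseteq Q$, let $c=(C,m')$, where $M\Vdash m'=\{m\}$. Then $c\in D$, and $0$ forces that $c$ is a chain in $P$. Let $s\in P^+$ be forced to be its supremum. In each $M_i$ the supremum of $\{m(i)\}$ is $m(i)$, so $s\in Q$. An element of $Q$ is an upper bound of $C$ iff it is forced to be an upper bound of $c$. Thus $s$ is the supremum of $C$ in $Q$.

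The classical Bourbaki--Witt theorem now gives $a\in Q$ with $0\Vdash f(a)=a$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}[DP and NEP]
If $\izfr+\mathrm{BW}$ proves a sentence $\phi\lor\psi$, then it proves $\phi$ or it proves $\psi$. If it proves a sentence $\exists n\in\omega.\ \phi(n)$, then it proves $\phi(\bar n)$ for some numeral $\bar n$.
\end{corollary}
\begin{proof}
Suppose no $\phi(\bar n)$ is provable. By completeness, choose for each $n$ a model $M_n$ of the theory whose root does not force $\phi(\bar n)$, and add a root as above. At $0$ the elements of $\omega$ are just the numerals. So $0$ does not force $\exists n\in\omega.\ \phi(n)$, and by Lemma \ref{glue} this sentence is unprovable. DP is proved in the same way with two models.
\end{proof}

\begin{theorem}
$\izfr+\mathrm{BW}$ does not prove Collection.
\end{theorem}
\begin{proof}
Apply the construction to a single one-node model, namely a countable transitive model $M$ of ZF. Let $\lambda$ be the set of ordinals of $M$, and fix a bijection $e:\omega\to\lambda$. For $m\in M$ define $\check m=(\{\check k\mid k\in m\},m)\in D$. For $a,b\in D$, let $\langle a,b\rangle$ denote the element of $D$ forced to be their ordered pair.

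We use two parameters from $D$:
\[
p=(\emptyset,\{\emptyset\}),\qquad\qquad w=(\{\langle\check k,\check l\rangle\mid e(k)<e(l)\},\ \omega\times\omega).
\]
The statement $\emptyset\in p$ is forced at the upper node but not at $0$. Let $\vartheta(n,y)$ say that there is a set $R$ with $\langle n,y\rangle\in R$ and
\[
\forall k,l\in\omega\,\forall v.\ \langle l,v\rangle\in R\land\langle k,l\rangle\in w\ \to\ \emptyset\in p\lor\exists u\in v.\ \langle k,u\rangle\in R.
\]
At the upper node $\vartheta$ always holds. At $0$, the formula $\vartheta(\check n,\check\beta)$ is forced for $\beta=e(n)$. A witness is
\[
R=(\{\langle\check k,\check\gamma\rangle\mid e(k)=\gamma\le\beta\},\ \omega\times(\beta+1)).
\]
So $0\Vdash\forall n\in\omega\,\exists y.\ \vartheta(n,y)$.

Now let $R$ be any witness to $0\Vdash\vartheta(\check n,y)$. By induction on $e(l)$, if $\langle\check l,v\rangle\in R^+$, then $v^-$ has rank at least $e(l)$. In particular, $y^-$ has rank at least $e(n)$. If $0$ forced $\forall n\in\omega\,\exists y\in b.\ \vartheta(n,y)$, then $b^-$ would have rank at least $\lambda$. This is impossible, since $b^-\in M$.
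\end{proof}

\section{Related work}\label{others}

The translation in Section \ref{trans} is essentially Friedman's \cite{f73}, and its use for $\Pi^0_2$ sentences follows \cite{f78}. Friedman obtains the translation of Replacement from Collection. Our contribution is in Sections \ref{ranks} and \ref{repl}, where Collection is avoided.

The closest earlier result is due to Powell \cite{powell}. He interpreted ZF in \izfr\ extended with the axiom of Double Complement, which says that $\{z\mid\lnot\lnot(z\in x)\}$ is always a set. Jeon and Hanson \cite{jh} showed that this axiom can fail in a full Kripke universe over ZFC. BW holds in all cocomplete toposes \cite{bl}, and so in these universes. Thus BW implies neither Powell's axiom nor, by Section \ref{kripke}, Collection.

Bauer and Lumsdaine \cite{bl} studied BW in topos logic. They showed that a counterexample to it exists exactly when the trichotomous ordinals form a set, and that BW transfers along geometric morphisms. The case of BW in Lemma \ref{glue} is modelled on their transfer argument. Adding a root to Kripke models to obtain DP and NEP is Smory\'nski's method \cite{smor}. The pairs used at the root resemble those of Myhill \cite{myhill}. That \izfr\ itself does not prove Collection is due to Friedman and \v S\v cedrov \cite{fs}; see also Goodman \cite{goodman}.

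Carneiro \cite{carneiro} recently proved the consistency of ZF in the Calculus of Inductive Constructions with excluded middle and without choice. He too avoids a selection by forming all candidates at once. His obstacle is the absence of unique choice, and he uses excluded middle, or its double negation, for well-foundedness. In \izfr\ unique choice is available, and well-foundedness is the obstacle.

We do not know whether BF is consistent relative to \izfr. By Corollary \ref{cons}, this is the same as asking whether \izfr\ is equiconsistent with ZF. We also do not know whether $\izfr+\mathrm{BW}$ has the set existence property.

\end{document}
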